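\documentclass[a4paper,12pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage[english]{babel}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title{A short proof of a lower bound on the number of bent functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bent functions are the Boolean functions on $n$ variables whose Walsh coefficients all equal $\pm 2^{n/2}$. Potapov, Taranenko, and Tarannikov proved that the binary logarithm of their number is at least $\frac{3n}{4}\cdot 2^{n/2}-2\log_2 e\cdot 2^{n/2}+o(2^{n/2})$. We give a short self-contained proof of this bound, with the error term removed. The proof concatenates four Maiorana--McFarland functions and uses the Cauchy--Schwarz inequality once. As a by-product, repeating the same step gives Haugland's stronger bound with the main term $n\cdot 2^{n/2}$.
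\end{abstract}

\section{Definitions, known bounds, and main results}

Bent functions were introduced by Rothaus~\cite{rothaus} and have many applications in cryptography and coding theory~\cite{carlet}. They exist only for an even number $n$ of variables, and the order of growth of the logarithm of their number $b_n$ is unknown. The available upper bounds on $\log_2 b_n$ have order $2^n$ (see, e.g.,~\cite{potapov}), while the lower bounds have order $n2^{n/2}$. Table~1 lists the lower bounds relevant to this paper and the tools behind them.

\begin{center}
\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|p{3.7cm}|c|p{6.3cm}|}
\hline
Source & Main term & Tools \\
\hline
Maiorana--McFarland family~\cite{mcfarland} & $\frac n2\cdot 2^{n/2}$ & explicit formula \\
\hline
Potapov, Taranenko, Tarannikov~\cite{ptt} & $\frac{3n}4\cdot 2^{n/2}$ & plateaued functions, partitions into affine subspaces, asymptotics of the number of transversals in latin hypercubes \\
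\hline
Haugland~\cite{haugland} & $n\cdot 2^{n/2}$ & bent squares, enumeration of $2$-regular binary matrices, Cauchy--Schwarz twice, choice of signs along cycles \\
\hline
Theorem~\ref{main} & $\frac{3n}4\cdot 2^{n/2}$ & concatenation, Cauchy--Schwarz once \\
\hline
Theorem~\ref{second} & $n\cdot 2^{n/2}$ & the same step repeated \\
\hline
\end{tabular}

\medskip
Table 1. Lower bounds on $\log_2 b_n$.
\end{center}

The proof in~\cite{ptt} depends on a difficult theorem of Eberhard~\cite{eberhard}. Haugland~\cite{haugland} avoided that theorem and improved the main term. He represents bent functions by Agievich's bent squares~\cite{agievich}, assembles a square from four sparse blocks, counts the compatible blocks by the Cauchy--Schwarz inequality, and then chooses the signs of the entries. His proof is the simplest earlier one that we know. Ours also counts compatible quadruples by the Cauchy--Schwarz inequality, but it needs no bent squares, no description of sparse Walsh spectra, no enumeration of matrices, and no choice of signs.

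Our ingredients are known. The criterion for a concatenation of four bent functions to be bent goes back to Preneel et al.~\cite{preneel} and to Canteaut and Charpin~\cite{cc}, and it has been applied to Maiorana--McFarland functions in, e.g.,~\cite{ppkz}. The counting argument is Tokareva's~\cite{tokareva}. She showed that $b_{n+2}\ge b_n^4/|X_n|$, where $X_n$ is the set of sums of two bent functions on $n$ variables. Our contribution is the observation that this argument should be applied only to the Maiorana--McFarland family. The duals of these functions fill a large part of a linear space, so they have few distinct sums. We prove everything we use.

Let $F_2=\{0,1\}$, and let $\oplus$ denote addition modulo $2$, both in $F_2$ and in the vector space $F_2^n$. For $x,y\in F_2^n$ put $\langle x,y\rangle=x_1y_1\oplus\cdots\oplus x_ny_n$. Recall that the sum $\sum_{x\in F_2^n}(-1)^{\langle x,y\rangle}$ equals $2^n$ for the zero vector $y$ and vanishes for all other $y$.

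The \textit{Walsh coefficients} of a \textit{Boolean function} $f:F_2^n\to F_2$ are the numbers
$$W_f(u)=\sum_{x\in F_2^n}(-1)^{\langle u,x\rangle\oplus f(x)},\qquad u\in F_2^n.$$
We call $f$ \textit{bent} if all of them equal $\pm2^{n/2}$. In this case their signs define the \textit{dual} Boolean function $\widetilde f$:
$$W_f(u)=2^{n/2}(-1)^{\widetilde f(u)}.$$

The \textit{affine} functions on $m$ variables are the $2^{m+1}$ functions $\langle c,x\rangle\oplus d$ with $c\in F_2^m$ and $d\in F_2$. They form a linear space.

The \textit{Maiorana--McFarland family} $\mathcal M_m$~\cite{mcfarland} is the set of functions
$$g(x,y)=\langle x,\pi(y)\rangle\oplus\psi(y),\qquad x,y\in F_2^m,$$
where $\pi$ is a permutation of $F_2^m$ and $\psi$ is a Boolean function on $m$ variables.

We prove the main theorem of~\cite{ptt} in the following form, which has no error term.

\begin{thm}\label{main}
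For every even $n\ge4$, the number $b_n$ of bent functions on $n$ variables satisfies
$$\log_2 b_n\ \ge\ \frac{3n}{4}\cdot2^{n/2}-2\log_2e\cdot2^{n/2}.$$
\end{thm}

Sections~\ref{constr} and~\ref{lower} contain the whole proof. In Section~\ref{twice} we repeat its only step and obtain an explicit form of the bound from~\cite{haugland}.

\begin{thm}\label{second}
For every even $n\ge6$,
$$\log_2 b_n\ \ge\ n\cdot2^{n/2}-(2+4\log_2e)\cdot2^{n/2}.$$
\end{thm}

\section{Construction of bent functions by concatenation}\label{constr}

\textbf{Construction (C):} Let $g_{00},g_{01},g_{10},g_{11}$ be bent functions on $k$ variables, not necessarily distinct, such that
\begin{equation}\label{cond}
\widetilde g_{00}\oplus\widetilde g_{01}=\widetilde g_{10}\oplus\widetilde g_{11}.
\end{equation}
For $z\in F_2^k$ and $a=(a_1,a_2)\in F_2^2$, put
$$f(z,a)=g_a(z)\oplus a_1a_2.$$

Since $f$ determines all four functions $g_a$, different ordered quadruples give different functions $f$.

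\begin{thm}[\cite{preneel,cc,tokareva}]\label{isbent}
The construction (C) produces bent functions on $k+2$ variables.
\end{thm}

\begin{proof}
For $u\in F_2^k$ and $v\in F_2^2$, summing first over $z$ gives
$$W_f(u,v)=\sum_{a\in F_2^2}(-1)^{\langle v,a\rangle\oplus a_1a_2}\,W_{g_a}(u)
=2^{k/2}\sum_{a\in F_2^2}(-1)^{\langle v,a\rangle\oplus a_1a_2\oplus\widetilde g_a(u)}.$$
Add the four exponents in the last sum modulo $2$. The terms $\langle v,a\rangle$ contribute $0$, the terms $a_1a_2$ contribute $1$, and the terms $\widetilde g_a(u)$ contribute $0$ by~(\ref{cond}). Hence exactly one or exactly three of the four summands equal $-1$, and $W_f(u,v)=\pm2\cdot2^{k/2}=\pm2^{(k+2)/2}$.
\end{proof}

Next we count these functions, adapting Tokareva's inequality~\cite{tokareva} to a subfamily of bent functions.

\begin{thm}\label{count}
Let $S$ be a set of bent functions on $k$ variables whose duals belong to a linear space $V$ of Boolean functions. Then the construction (C) with all $g_a\in S$ gives at least $|S|^4/|V|$ different bent functions.
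\end{thm}

\begin{proof}
For $h\in V$, let $r(h)$ be the number of ordered pairs $(g,g')\in S^2$ with $\widetilde g\oplus\widetilde g'=h$. Since $V$ is closed under addition, $\sum_{h\in V}r(h)=|S|^2$. By the Cauchy--Schwarz inequality, the number of quadruples in $S^4$ satisfying~(\ref{cond}) is
$$\sum_{h\in V}r(h)^2\ \ge\ \frac1{|V|}\Bigl(\sum_{h\in V}r(h)\Bigr)^2=\frac{|S|^4}{|V|}.$$
They give pairwise different functions, which are bent by Theorem~\ref{isbent}.
\end{proof}

\section{Proof of the lower bound}\label{lower}

From now on, $m\ge1$ and $M=2^m$. We need the classical formula for the dual of a Maiorana--McFarland function (see, e.g.,~\cite{carlet}).

\begin{prop}\label{mm}
Every function $g(x,y)=\langle x,\pi(y)\rangle\oplus\psi(y)$ from $\mathcal M_m$ is bent, and
$$\widetilde g(u,v)=\langle v,\pi^{-1}(u)\rangle\oplus\psi(\pi^{-1}(u)).$$
\end{prop}

\begin{proof}
We have
$$W_g(u,v)=\sum_{y\in F_2^m}(-1)^{\langle v,y\rangle\oplus\psi(y)}\sum_{x\in F_2^m}(-1)^{\langle x,\,u\oplus\pi(y)\rangle}.$$
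The inner sum equals $2^m$ for $y=\pi^{-1}(u)$ and vanishes for all other $y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $n=2m+2$. Different pairs $(\pi,\psi)$ define different functions, and $e^M\ge M^M/M!$, so
$$|\mathcal M_m|=2^M\cdot M!\ \ge\ (2M/e)^M.$$

Let $V$ be the linear space of all Boolean functions $h(u,v)$, $u,v\in F_2^m$, that are affine in $v$ for each fixed $u$. There are $M$ values of $u$ and $2M$ affine functions of $v$, so $|V|=(2M)^M$. By Proposition~\ref{mm}, the functions from $\mathcal M_m$ are bent and their duals lie in $V$. Theorem~\ref{count} with $S=\mathcal M_m$ now gives
\begin{equation}\label{first}
b_n\ \ge\ \frac{|\mathcal M_m|^4}{|V|}\ \ge\ \frac{(2M/e)^{4M}}{(2M)^M}=(2M)^{3M}e^{-4M}.
\end{equation}
Since $2M=2^{n/2}$, the binary logarithm of the right-hand side is exactly $\frac{3n}{4}\cdot2^{n/2}-2\log_2e\cdot2^{n/2}$.
\end{proof}

\begin{rem}
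The following comparison is not needed for the proof, but it explains why the constants agree with those in~\cite{ptt}. For functions $g_a\in\mathcal M_m$, condition~(\ref{cond}) means that $\bigoplus_a\pi_a^{-1}=0$ and $\bigoplus_a\psi_a\circ\pi_a^{-1}=0$. It has $2^{3M}\cdot M!\cdot T_m$ solutions, where $T_m$ is the number of transversals in the $3$-dimensional Cayley table of $\mathbb Z_2^m$. This is the quantity that bounds $b_n$ from below in~\cite{ptt}. There it is evaluated by Eberhard's formula $T_m=(1+o(1))\,M!^3/M^{M-1}$~\cite{eberhard}. Theorem~\ref{count} amounts to the inequality $T_m\ge M!^3/M^M$, which is weaker only by a factor of $(1+o(1))M$.
\end{rem}

\section{A stronger bound from a second concatenation}\label{twice}

The functions counted in~(\ref{first}) also lie in a small linear space. To apply Theorem~\ref{count} to them, we use the standard fact that duality is an involution.

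\begin{prop}[\cite{rothaus}]\label{inv}
If $f$ is a bent function on $k$ variables, then $\widetilde f$ is bent and its dual is $f$.
\end{prop}

\begin{proof}
Substituting $(-1)^{\widetilde f(u)}=2^{-k/2}W_f(u)$ into the definition of $W_{\widetilde f}$, we get
$$W_{\widetilde f}(z)=2^{-k/2}\sum_{w\in F_2^k}(-1)^{f(w)}\sum_{u\in F_2^k}(-1)^{\langle u,\,z\oplus w\rangle}=2^{k/2}(-1)^{f(z)}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{second}]
Let $n=2m+4$, and let $\mathcal F$ be the set of bent functions on $2m+2$ variables given by the construction (C) with all $g_a\in\mathcal M_m$. As shown in~(\ref{first}), $|\mathcal F|\ge(2M)^{3M}e^{-4M}$. Each function from $\mathcal F$ has the form
$$f(x,y,a)=\langle x,\pi_a(y)\rangle\oplus\psi_a(y)\oplus a_1a_2,$$
so it is affine in $x$ for each of the $4M$ values of $(y,a)$. All Boolean functions with this property form a linear space $U$ of cardinality $(2M)^{4M}$.

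Put $S=\{\widetilde f: f\in\mathcal F\}$. By Proposition~\ref{inv}, $S$ consists of $|\mathcal F|$ bent functions whose duals lie in $U$. Therefore, by Theorem~\ref{count},
$$b_n\ \ge\ \frac{|\mathcal F|^4}{|U|}\ \ge\ (2M)^{8M}e^{-16M}.$$
Since $4M=2^{n/2}$, the binary logarithm of the right-hand side is $(n-2)\cdot2^{n/2}-4\log_2e\cdot2^{n/2}$.
\end{proof}

\begin{rem}
Haugland states his bound as $\log_2b_n\ge n\cdot2^{n/2}(1+O(1/n))$, but his estimates lead to the same second term as in Theorem~\ref{second}. So Theorem~\ref{second} is another proof of his result and not an asymptotic improvement of it.
\end{rem}

\end{document}
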